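# Exact stability region of the topological superfluid in a trapped two-dimensional polarized Fermi gas with spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly where spin-orbit coupling can stabilize a topological superfluid in a two-dimensional polarized Fermi gas, within zero-temperature mean-field theory. Let $\mu$ and $h$ be the mean and the difference of the two chemical potentials, and $E_b$ the binding energy. We prove that the global minimum of the thermodynamic potential is topological for some coupling strength if and only if $|\mu|<h/2$ and $E_b<h/\sqrt2-(2-\sqrt2)\mu$. The proof covers all coupling strengths and includes first-order transitions. For a trapped gas, we obtain a sharp bound on the topological area and a closed-form criterion for a topological outer shell. We then show that the trap-integrated spin imbalance at zero momentum equals the topological area for any shell structure.

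## I. Introduction

Chiral $p$-wave superfluids support Majorana modes with non-Abelian statistics [1]. An $s$-wave Fermi superfluid can enter such a phase when spin-orbit coupling (SOC) is combined with a Zeeman field [2,3]. In two dimensions (2D), the topological superfluid (TSF) has $0<\Delta^2<h^2/4-\mu^2$. This inequality does not say when the TSF occurs, because the gap $\Delta$ must minimize a thermodynamic potential that often has two wells [4,5].

Zhou, Zhang and Yi [4] carried out this minimization numerically for a trapped gas. They found the TSF at $E_b/h=0.95$ but not at $1.2$. They also proposed a dip in the minority momentum distribution as its signature, and found that a conventional superfluid (SF) core washes the dip out. Related studies have treated phase separation [6], thermodynamics [7,8] and a two-band approximation [9]. Thompson, Brand and Zülicke [10] traced the first-order boundary into the BEC regime and observed that the TSF takes the place of the fully polarized normal gas. In these works the global phase boundaries are computed for selected parameters. Closed forms are known without SOC [11] and for two particles [12].

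In this work, we find the exact stability region of the TSF over all SOC strengths. The main step is to prove that no amount of SOC extends the TSF beyond the region that the fully polarized gas occupies without SOC. In particular, $E_b<h$ is the exact threshold. We also give a signature that survives an SF core. We use the approximations of Ref. [4]: mean-field theory at zero temperature, zero-momentum pairing, and the local density approximation (LDA).

The paper is organized as follows. Section II sets up the model, and Sec. III recasts the thermodynamic potential. Section IV derives the stability region. Sections V and VI treat the trap and the momentum distribution, and Sec. VII summarizes.

## II. Formalism

The single-particle Hamiltonian is $\epsilon-\mu-b\sigma_z+\alpha(k_x\sigma_x+k_y\sigma_y)$, with $\epsilon=\hbar^2k^2/2m$ and $b=h/2>0$. The contact attraction is parametrized by the binding energy $E_b>0$ without SOC. We write

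$$\xi=\epsilon-\mu,\qquad \lambda=2m\alpha^2/\hbar^2,\qquad s=\lambda\epsilon,\qquad x=\Delta^2 .$$

The quasiparticle energies are [4]

$$E_\pm^2=\xi^2+s+x+b^2\pm2\sqrt{(b^2+s)\xi^2+b^2x}.$$

The thermodynamic potential per area is $-m\Pi/(4\pi\hbar^2)$, where

$$\Pi(x)=\int_0^\infty d\epsilon\left[2y-2\xi-\frac{x}{\epsilon+E_b/2}\right],\qquad y=\frac{E_++E_-}{2}.\tag{1}$$

Ground states are the global maximizers of $\Pi$ on $x\ge0$.

By direct substitution, $y^2$ and $(E_+-E_-)^2/4$ are the two eigenvalues of

$$\begin{pmatrix}\xi^2+x&\sqrt{xs}\\ \sqrt{xs}&b^2+s\end{pmatrix}.\tag{2}$$

We take $b=1$ as the energy unit unless $b$ or $h$ is displayed, and set $\delta=1+\mu$. A superscript $0$ denotes $\lambda=0$. The quantity $\tau(\epsilon,x)=y^2-1-s\ge0$ is then the larger root of

$$\tau^2-(\xi^2+x-1-s)\tau-xs=0 .\tag{3}$$

The integrand of Eq. (1) is $O(\epsilon^{-2})$ locally uniformly in the parameters, so $\Pi$ is continuous in them. For large $x$, Eq. (3) gives $\tau\ge(\xi^2+x)/2$. Hence $y-y^0\le xs/(\xi^2+x)^{3/2}$ and

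$$\Pi\le\Pi^0+O(\sqrt x)=-\tfrac12x\ln x+O(x).$$

Maximizers therefore exist and stay bounded. As the parameters converge, any limit of maximizers is a maximizer.

## III. Thermodynamic potential with and without SOC

We first recall the case $\lambda=0$ [11], for $|\mu|<1$. Here $y=\max(1,\sqrt{\xi^2+x})$ and $d\Pi^0/dx=\ln(E_b/\mathcal E)$, with

$$\mathcal E=\begin{cases}1+\sqrt{1-x},&x<1-\mu^2,\\[2pt] (1+\sqrt{1-x})^2/(\mu+\sqrt{\mu^2+x}),&\mu>0,\ 1-\mu^2<x<1,\\[2pt] \sqrt{\mu^2+x}-\mu,&\text{otherwise.}\end{cases}$$

Thus $\Pi^0$ is first convex and then concave. The normal state has $\Pi^0(0)=\delta^2$. The paired maximum, at $x=E_b(E_b+2\mu)$, has $\Pi^0=2(\mu+E_b/2)^2$. The two are degenerate when $E_b$ equals

$$E_c=\sqrt2-(2-\sqrt2)\mu ,$$

and the paired state then has $x=X\equiv\sqrt2\,\delta E_c$. We will use the following properties of $X$:

- It is concave in $\delta$, and $X\le1+\sqrt2$.
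- For $\mu\ge0$, $X\ge2$.
- For $\mu\le0$, $\max\{2\delta,\sqrt2(1-\mu^2)\}\le X\le2$.

With SOC, we integrate over level sets of $\tau$, because their boundaries solve a quadratic equation. For $z>0$, Eq. (3) shows that $\tau<z$ is equivalent to

$$\xi^2+\ell\epsilon<1+z-x,\qquad \ell=\lambda(x-z)/z .\tag{4}$$

Let $W(z,x)$ be the integral of $(1+z+\lambda\epsilon)^{-1/2}$ over those $\epsilon\ge0$ that satisfy (4). Since $2\,dy=d\tau/y$ at fixed $\epsilon$, exchanging the integrations gives

$$\Pi(x_2)-\Pi(x_1)=\lim_{\Lambda\to\infty}\left\{\int_0^{\Lambda^2}[W(z,x_1)-W(z,x_2)]\,dz-(x_2-x_1)\ln\frac{2\Lambda}{E_b}\right\}.\tag{5}$$

We have replaced the cutoff $\epsilon<\Lambda$ by $z<\Lambda^2$. This costs $O(1/\Lambda)$, because $\tau=\epsilon^2+O(\epsilon)$.

Put $Y=\sqrt{1+z}$ and $\xi_0=\sqrt{1+z-x}$. When $1+z-x>\mu^2$, the set (4) is an interval $[0,\epsilon_z)$. Inside $z$ integrals, $\epsilon,\xi,s,y$ are evaluated at $\epsilon_z$. Then

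$$\begin{gathered}\xi^2+\ell\epsilon=\xi_0^2,\qquad y^2=Y^2+s,\qquad y^2-\xi^2=x(1+s/z),\\ Q\equiv2\xi+\ell=\sqrt{4\xi_0^2-4\mu\ell+\ell^2},\\ W=\frac{2\epsilon}{y+Y},\qquad f\equiv-\partial_xW=\frac{1+s/z}{yQ}.\end{gathered}\tag{6}$$

Without SOC, $W^0=(\xi_0+\mu)/Y$ and $f^0=1/(2Y\xi_0)$.

For $0<x<1-\mu^2$, Eq. (6) holds at every $z$, and the same change of variables gives

$$\Pi'(x)=\lim_{\Lambda\to\infty}\left\{\int_0^{\Lambda^2}f\,dz-\ln\frac{2\Lambda}{E_b}\right\}.\tag{7}$$

If $\lambda>0$, then $f(z,0)\propto1/z$ as $z\to0$, so $\Pi'(0^+)=+\infty$. This recovers the known fact that the ground state is paired [4,5].

## IV. Phase diagram

Our main result is the following.

**Theorem.** *If a global minimum of the thermodynamic potential is a TSF for some $\alpha>0$, then*

$$|\mu|<\frac h2,\qquad E_b<\frac{h}{\sqrt2}-(2-\sqrt2)\mu .\tag{8}$$

*Conversely, if (8) holds, every global minimum is a TSF for all sufficiently small $\alpha>0$. In particular, the TSF appears in the $\alpha$–$\mu$ plane if and only if $E_b<h$.*

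The converse is short. For $E_b<E_c$, Sec. III gives $\Pi^0(x)\le\Pi^0(0)-x\ln(E_c/E_b)$. Hence the maximizers of $\Pi$ tend to zero as $\lambda\to0$. They are positive by Eq. (7), so they are topological.

For necessity, $|\mu|<1$ follows from the definition of the TSF. Let $\lambda>0$, $E_b\ge E_c$ and $0<x<1-\mu^2$. We will show that

$$\Psi\equiv\Pi(X)-\Pi(x)+x\Pi'(x)>0 .\tag{9}$$

At a stationary point the last term vanishes. Equation (9) then says that every topological solution of the gap equation has a higher thermodynamic potential than the state with $\Delta^2=X$.

### A. Decomposition

Define $T(z)=W(z,x)+xf(z,x)$, $p=\sqrt{1+x}$ and $q=p-1$. We combine Eqs. (5) and (7) and subtract the identity $\Pi^0(X)=\Pi^0(0)$, valid at $E_b=E_c$. This gives

$$\Psi=X\ln\frac{E_b}{E_c}+\int_0^\infty\left[T-W(z,X)-W^0(z,0)+W^0(z,X)\right]dz .$$

For $z<X$, SOC shrinks the set (4) at $x=X$ and lowers its weight, so $W(z,X)\le W^0(z,X)$. For $z>X$,

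$$T-W(z,X)=xf(z,x)+\int_x^Xf(z,u)\,du .$$

We also have

$$T^0-W^0(z,0)=\frac{(Y-\xi_0)^2}{2Y\xi_0}=-\frac12\frac{d}{dz}(Y-\xi_0)^2,\tag{10}$$

whose integral over $z>x$ is $q^2/2$. In Sec. IV C we show that $T\ge T^0$ for $x<z<X$. It follows that

$$\Psi\ge X\Gamma+\frac{q^2}{2}+\int_0^x[T-W^0(z,0)]\,dz,\tag{11}$$

where

$$\Gamma=\inf_{0\le u\le X}\int_X^\infty[f-f^0](z,u)\,dz .$$

We will express both the gain $X\Gamma$ and the possible loss from $z<x$ in terms of $\hat\lambda=\lambda/(1+\lambda/5.7)$.

### B. The gain from $z>X$

Consider Eq. (6) with $x$ replaced by any $u<z$. Set $v=z-u$, $w=z/(z+s)$ and $\zeta=1-w$. Then $\ell=-\lambda v/z<0$, $\xi\ge\xi_0\ge1$ and $Q\le2\xi_0+|\ell|$. Moreover,

$$wy^2=w+z,\qquad w\xi^2=w+v .\tag{12}$$

Therefore

$$\frac f{f^0}=\frac{1+|\ell|/Q}{\sqrt{(1-\zeta/Y^2)(1-\zeta/\xi_0^2)}}\ge1+\frac{\lambda v}{2z\xi_0+\lambda v}+\frac{\zeta}{2\xi_0^2}.\tag{13}$$

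Let $p_X=\sqrt{1+X}$. We use the Cauchy–Schwarz inequality in the form $\int dY/F\ge(\int g\,dY)^2/\int g^2F\,dY$, on $Y>p_X$.

*Case $\mu\ge0$.* Here $\epsilon\ge\xi_0$, so $\zeta\ge\lambda\xi_0/(z+\lambda\xi_0)$. Since $\xi_0^2=1+v$ and $1\le\xi_0\le Y$,

$$f-f^0\ge\frac{\lambda}{2Y\xi_0^2}\left[\frac{v}{2z+\lambda\xi_0}+\frac1{2z+2\lambda\xi_0}\right]\ge\frac{\lambda}{2Y[2z+\lambda(Y+1/Y)]}.$$

The second step uses $v/a_1+1/a_2\ge(v+1)^2/(va_1+a_2)$. Taking $g=Y^{-2}$ and using $3\le p_X^2\le2+\sqrt2$, we obtain

$$\Gamma\ge\frac{\lambda}{2p_X-\frac{2}{3p_X}+\lambda\left(\frac12+\frac1{4p_X^2}\right)}\ge\frac{\hat\lambda}{3.34}.\tag{14}$$

*Case $\mu<0$.* We drop the last term of Eq. (13). Using $z\xi_0^2/v=Y^2+u/v$ and $v\ge Y^2-p_X^2$,

$$f-f^0\ge\frac{\lambda}{2Y\left[2Y^2+2X/(Y^2-p_X^2)+\lambda Y\right]}.$$

Take $g=\sqrt{Y^2-p_X^2}/Y^3$, whose integral is $\pi/(4p_X)$. Since $X\le p_X^4/4$ and $p_X\le\sqrt3$,

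$$\Gamma\ge\frac{(\pi^2/16)\lambda}{\frac43p_X+\frac{2X}{5p_X^3}+\frac\lambda4}\ge\frac{\hat\lambda}{4.03}.\tag{15}$$

### C. No loss for $x<z<X$

In this range $1<Y<2$ and $1\le\xi<y$, and Eq. (12) applies with $u=x$. We have $\zeta=(y^2-Y^2)/(y^2-1)$. Since $\epsilon\le\xi+1$,

$$|\ell|=\zeta(\xi^2-1)/\epsilon\ge\zeta(\xi-1).$$

Equation (6) gives the identity

$$T-W^0(z,0)=\frac{(y-Y)(Y-\mu)}{Y(y+Y)}+\frac{(y-\xi)\beta}{yQ(y+Y)},\qquad \beta=(y+\xi)(y+Y)-2yQ .$$

The first term is nonnegative. Inserting $Q\le2\xi-\zeta(\xi-1)$ and $\zeta\ge(y-Y)/(y-1)$ into $\beta$, we find

$$\beta\ge2y(y-\xi)-(y-Y)\left[y+\xi-\frac{2y(\xi-1)}{y-1}\right]=(y-\xi)(y+Y)\Theta,$$

where $\Theta=1-2\zeta(y+1)/(y+Y)^2$.

Put $\rho=1-\zeta/Y^2$, so that $\rho\ge1-Y^{-2}\ge(Y-1)/2$. The ratio $(y+1)/(y+Y)^2$ decreases for $y\ge Y$. Hence

$$\Theta\ge1-(1-\rho)\frac{Y+1}{2}\ge\rho^2 .$$

Finally, let $r=\xi/y$ and $r_0=\xi_0/Y$. Equation (12) gives $\rho(1-r^2)=1-r_0^2$, so $r\le r_0$. Using $Q\le2\xi$,

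$$T-W^0(z,0)\ge\rho^2\frac{(1-r)^2}{2r}=\frac{(1-r_0^2)^2}{2r(1+r)^2}\ge\frac{(1-r_0)^2}{2r_0}.$$

By Eq. (10), this is $T\ge T^0$.

### D. The loss from $z<x$

As $z$ runs from $0$ to $x$, $\epsilon_z$ increases from $0$ to $\delta$. Here $\ell>0$, $-\mu<\xi\le\xi_0\le1$ and $|\mu|<\xi_0$. Differentiating the first relation of Eq. (6) gives

$$xf\,dz=\frac{z\,d\epsilon_z}{y}+\frac{(x-z)\,dz}{yQ}.$$

Write $y_0=\sqrt{1+s}$ and $y_1=\sqrt{1+s+x}$. Then

$$\int_0^xW\,dz=2\int_0^\delta(y_1-y)\,d\epsilon,\qquad \int_0^xW^0(z,0)\,dz=q^2+2\delta q .$$

Substituting into Eq. (11), and using $z=y^2-y_0^2$, we obtain

$$\Psi\ge X\Gamma-L-\left(\tfrac12q^2+J-K\right),\tag{16}$$

where

$$L=2\int_0^\delta(q-y_1+y_0)\,d\epsilon,\qquad J=\int_0^\delta\frac{(y-y_0)^2}{y}\,d\epsilon,\qquad K=\int_0^x\frac{x-z}{yQ}\,dz .$$

*Bound on $L$.* We have $y_1+y_0\le(p+1)(1+s/2p)$, so $q-y_1+y_0\le qs/(2p+s)$. Jensen's inequality gives

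$$L\le\frac{2q\delta^2\lambda}{4p+\lambda\delta}\le\hat\lambda\,\delta q\,\max\left\{\frac{\delta}{2p},\frac2{5.7}\right\}.\tag{17}$$

*Bound on $J$.* The integrand is at most $(Y-1)^2/Y$, evaluated at $z=\tau$. Hence $J\le\delta q^2/p$. Integrating by parts also gives

$$J\le\int_0^x\frac{z(1-\xi)}{2Y^3}\,dz .$$

Now $1-\xi_0\le x-z$ and $\xi_0-\xi=\ell\epsilon/(\xi_0+\xi)\le\theta\ell$, where $\theta=1$ for $\mu\ge0$ and $\theta=\frac12$ for $\mu<0$. The resulting integrals are elementary and give

$$J\le\tfrac23q^3+\theta\lambda q^2 .$$

*Bound on $K$.* We have $\epsilon Q=\xi^2+2\mu\xi+\xi_0^2\le2\delta$ and $y\le Y+s/2Y$. Therefore

$$yQ\le2Y\xi_0+p\ell+\lambda\delta\le2+2z-x+p\ell+\lambda\delta .$$

Use $1/(yQ)\ge2\kappa-\kappa^2yQ$ with $\kappa=2z/(3x)$. Integration gives

$$K\ge\frac{4x^2}{27}-\frac{x^3}{135}-\frac{\lambda x^2(p+\delta)}{27}.$$

Since $x=q(2+q)\le1$, the first two terms are at least $\frac{76}{135}(q^2+q^3)$. This exceeds $\frac12q^2+\frac23q^3$, because $q\le\sqrt2-1$.

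Combining these bounds with $K\ge0$, we find

$$\tfrac12q^2+J-K\le\min\{\lambda A,C\}\le\hat\lambda\left(A+\frac{C}{5.7}\right),\tag{18}$$

where

$$A=q^2\left[\theta+\frac{(p+1)^2(p+\delta)}{27}\right],\qquad C=q^2\left(\frac12+\frac\delta p\right).$$

### E. The gain exceeds the loss

The bounds (17) and (18) increase with $x$, so we may evaluate them at $x=1-\mu^2$.

*Case $\mu<0$.* Here $\delta/2p\le0.354$ and $\delta\le X/2$, so $L\le0.074X\hat\lambda$. Also $A+C/5.7\le1.285q^2$, and

$$q^2\le(3-2\sqrt2)x\le0.1214X .$$

The total loss is at most $0.231X\hat\lambda$. By Eq. (15), the gain is at least $0.248X\hat\lambda$.

*Case $\mu\ge0$.* Here $\delta/2p>2/5.7$ and $p+\delta\le3$. The total loss is therefore at most

$$\hat\lambda\left[\frac{\delta^2}{2}\left(1-\frac1p\right)+2.09\,q^2\right].$$

We split the range of $\delta$ into four intervals. On each, we bound the loss using the largest $\delta$ and the largest $x$. We bound the gain $X\hat\lambda/3.34$ using the concavity of $X$, with $X>2.24$ at $\delta=1.25$ and at $\delta=2$.

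| $\delta$ | $x\le$ | loss$/\hat\lambda\le$ | gain$/\hat\lambda\ge$ |
|---|---|---|---|
| $[1,\,1.25]$ | $1$ | $0.588$ | $0.598$ |
| $[1.25,\,1.5]$ | $15/16$ | $0.639$ | $0.670$ |
| $[1.5,\,1.8]$ | $3/4$ | $0.614$ | $0.670$ |
| $[1.8,\,2]$ | $0.36$ | $0.344$ | $0.670$ |

Thus $\Psi>0$ in every case, which proves the theorem. ∎

## V. Phase separation in a trap

In a harmonic trap the LDA gives $\mu(\mathbf r)=\mu(0)-m\omega^2r^2/2$, so $d^2r=(2\pi/m\omega^2)|d\mu|$. Equation (8) confines the TSF to a window of local chemical potentials. For $E_b<h$, its area therefore obeys

$$\mathcal A_{\rm TSF}\le\frac{2\pi}{m\omega^2}\min\left\{h,\ \frac{h-E_b}{2-\sqrt2}\right\}\tag{19}$$

for every SOC strength and particle number. For $E_b\ge h$ the area is zero. The bound is sharp: it is approached as $\alpha\to0$ whenever $\mu(0)$ lies above the window.

At a given SOC strength, the phase at the edge of the cloud can also be found exactly. Define

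$$E_*=h\left(2-\frac\lambda b\right)^{-\lambda/(b-\lambda)}\qquad(\lambda<2b),\tag{20}$$

with $E_*=h/e$ at $\lambda=b$, and $E_*=0$ for $\lambda\ge2b$. This is the two-body binding threshold of Ref. [12]. We now show that **the outermost shell is a TSF if $E_b<E_*$ and an SF if $E_b>E_*$.**

Put $t=y^2-1$ and $c=\xi^2-1$. Equation (2) gives

$$x=t-s-c+\frac{sc}{t},\qquad 2\partial_xy=\frac{t}{y\sqrt D},\qquad D=(s+c+x)^2-4sc .$$

For $\mu\le-1$ we have $c\ge0$, so $t$ is concave in $x$ and $\Pi$ is strictly concave. If also $\lambda<2$, then $2\partial_xy=c/[\xi(c-s)]$ at $x=0$, which increases with $\mu$. At $\mu=-1$,

$$\Pi'(0)=\int_0^\infty\left[\frac{\epsilon+2}{(\epsilon+1)(\epsilon+2-\lambda)}-\frac1{\epsilon+E_b/2}\right]d\epsilon=\ln\frac{E_b}{E_*}.$$

For $\lambda\ge2$, $\Pi'(0^+)$ diverges at $\mu=-1$, because $c-s$ vanishes at $\epsilon=\lambda-2$.

Suppose $E_b>E_*$. The unique maximizer at $\mu=-1$ is then positive. By continuity, the cloud extends below $\mu=-1$ and is an SF up to and slightly above this value.

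Suppose $E_b<E_*$. The region $\mu\le-1$ is then empty, and the maximizers tend to zero as $\delta\downarrow0$. Assume that $x\ge1-\mu^2\ge\delta$ along a sequence of such maximizers. We claim that $t/\sqrt D$ stays bounded.

- If $c<0$, then $t\le\sqrt D$.
- If $c\ge0$, then $\sqrt D\ge x\ge\delta$. For small $\delta$ we also have $\sqrt D\ge c-s\ge(1-\lambda/2)\epsilon-2\delta$. Hence $t\le(c-s)+x+2\lambda\epsilon\le{\rm const}\cdot\sqrt D$.

Dominated convergence then gives $\Pi'(x)\to\ln(E_b/E_*)<0$, contradicting stationarity. Thus $0<x<1-\mu^2$ for all small $\delta>0$, and the outermost shell is topological.

## VI. Momentum distribution and the signature of the topological phase

In a uniform system, the occupations at zero momentum are known to identify the TSF [4,13,14]. We now apply this to the whole cloud. Differentiating the thermodynamic potential gives

$$n_{\mathbf k\uparrow}-n_{\mathbf k\downarrow}=\partial_by=\frac by\sin^2\vartheta,\qquad n_{\mathbf k\uparrow}+n_{\mathbf k\downarrow}=1-\partial_\xi y,$$

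where $(\cos\vartheta,\sin\vartheta)$ is the top eigenvector of (2).

The imbalance lies between $0$ and $1$. As $k\to0$, the matrix (2) becomes ${\rm diag}(\mu^2+\Delta^2,b^2)$. The imbalance therefore tends to $1$ in the TSF, and to $0$ in the SF and the vacuum.

Let $N_\sigma(\mathbf k)=\int d^2r\,n_{\mathbf k\sigma}(\mathbf r)$, so that $\int d^2k\,N_\sigma(\mathbf k)/(2\pi)^2$ is the number of spin-$\sigma$ atoms. Dominated convergence gives

$$\lim_{k\to0}\left[N_\uparrow(\mathbf k)-N_\downarrow(\mathbf k)\right]=\mathcal A_{\rm TSF}.\tag{21}$$

Exactly critical points count with weight $1/2$, so they do not contribute when the interfaces are curves.

Equation (21) holds whether the TSF forms a core, an outer shell or a ring, and for interfaces of either order. An SF core adds the same amount to both spin components and cancels. A spin-resolved time-of-flight image thus measures the topological area also in the cases where the minority dip is lost.

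A local minimum of $n_{\mathbf k\downarrow}$ is by itself not sufficient evidence of the TSF. Take $\mu=-b$, $\lambda<2b$ and $E_b$ slightly above $E_*$. By Sec. V, this is an SF with arbitrarily small $x>0$. With $E=\sqrt{\xi^2+x}$, Eq. (2) gives $y=E+xs/[2E(E^2-b^2)]+O(s^2)$, and hence

$$n_{\mathbf k\downarrow}=n_{0\downarrow}+\frac{\lambda b-2x}{4(b^2+x)^{3/2}}\,\epsilon+O(\epsilon^2).$$

This conventional state has a dip at the origin whenever $2x<\lambda b$, although the dip does not reach zero.

## VII. Summary

Within mean-field theory, we have shown that SOC can stabilize the 2D topological superfluid exactly in the region (8). This gives the threshold $E_b<h$ and the sharp area bound (19). Equation (20) decides the phase at the edge of the cloud, and Eq. (21) measures the topological area for any shell structure.

The exclusion of a uniform TSF outside (8) remains valid if finite-momentum pairing is allowed, since a state of lower thermodynamic potential already exists among the uniform ones. The existence statements refer to zero-momentum pairing. We have not determined the complete phase boundary at fixed $\alpha$, nor included fluctuations. At weak SOC the topological gap is exponentially small [4], so at nonzero temperature Eq. (21) should be accompanied by evidence of pairing.
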